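\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{example}[prop]{Example}
\numberwithin{equation}{section}

\newenvironment{pf}{\begin{trivlist}\item[]{\sc Proof.}}%
            {\nolinebreak $\Box$ \end{trivlist}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MA}{\mathcal{M}(\mathcal{A})}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\one}{\mathbf{1}}

\title[Orbifold Chow rings of hypertoric DM stacks]{A Short Proof of the Orbifold Chow Ring Formula for Hypertoric Deligne-Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
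Jiang and Tseng expressed the orbifold Chow ring of a hypertoric Deligne-Mumford stack in terms of its stacky hyperplane arrangement. We derive their formula from coordinate charts and the excision sequence, assuming nothing about the cohomology of toric or hypertoric varieties. The same argument determines the ring with integer coefficients.
\end{abstract}

\maketitle

\section{Introduction}

Hypertoric varieties were introduced by Bielawski and Dancer \cite{BD}, and their cohomology rings were found by Konno \cite{K} and by Hausel and Sturmfels \cite{HS}. Jiang and Tseng \cite{JT1} constructed the corresponding Deligne-Mumford (DM) stacks and gave a formula for their orbifold Chow rings. Our purpose is to give a short, self-contained proof of that formula.

The input is a {\em stacky hyperplane arrangement} $\mathcal{A}=(N,\beta,\theta)$. Here $N$ is a finitely generated abelian group of rank $d$, and $\beta:\Z^m\to N$ is a map with finite cokernel, given by nontorsion elements $b_1,\dots,b_m$. The parameter $\theta$ is a generic element of the Gale dual group $DG(\beta)$. The hypertoric DM stack $\MA$ is a quotient $[Y/G]$, where $G$ is diagonalizable and $Y$ is locally closed in $\C^{2m}$; see Section \ref{stacks}.

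The answer is written in terms of the multi-fan $\Delta_\beta$. We identify a cone of $\Delta_\beta$ with its set of indices. Thus a {\em cone} is a subset $\sigma\subseteq\{1,\dots,m\}$ for which the family $(\overline{b}_i)_{i\in\sigma}$ is linearly independent. Let $N^{\Delta_\beta}$ be the set of pairs $(c,\sigma)$, with $c\in N$ and $\sigma$ a cone, such that $\overline{c}=\sum_i q_i\overline{b}_i$ for a vector $q\in\Q_{\geq0}^m$ with support $\sigma$. This vector is unique, and we call it the {\em coordinate vector} of $(c,\sigma)$. Put
$$\Q[\Delta_\beta]=\bigoplus_{(c,\sigma)\in N^{\Delta_\beta}}\Q\cdot y^{(c,\sigma)},\qquad \deg y^{(c,\sigma)}=\sum_i\lceil q_i\rceil .$$
For pairs $(c,\sigma)$ and $(c',\sigma')$ with coordinate vectors $q$ and $q'$, let
$$\epsilon=\lceil q\rceil+\lceil q'\rceil-\lceil q+q'\rceil\in\{0,1\}^m,\qquad |\epsilon|=\sum_i\epsilon_i,$$
and set
\begin{equation}\label{product}
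y^{(c,\sigma)}\cdot y^{(c',\sigma')}=
\begin{cases}
(-1)^{|\epsilon|}\,y^{(c+c'+\beta(\epsilon),\,\sigma\cup\sigma')}&\text{if $\sigma\cup\sigma'$ is a cone},\\
0&\text{if it is not}.
\end{cases}
\end{equation}
In the notation of \cite{JT1}, we have $\lceil c\rceil_\sigma=\beta(\lceil q\rceil)$, $\epsilon(c,c')=\beta(\epsilon)$ and $\sigma_\epsilon=\supp\epsilon$. The product is commutative. It is also associative: in either bracketing of a triple product, the two vectors $\epsilon$ add up to $\lceil q\rceil+\lceil q'\rceil+\lceil q''\rceil-\lceil q+q'+q''\rceil$. Write $y^{b_i}$ for $y^{(b_i,\{i\})}$. The elements $\sum_i e(b_i)y^{b_i}$, $e\in N^*$, generate an ideal $Cir(\Delta_\beta)$.

\begin{thm}[Jiang--Tseng {\cite[Theorem 1.1]{JT1}}]\label{main}
For every stacky hyperplane arrangement $\mathcal{A}$, the graded $\Q$-algebras
$$A^*_{orb}(\MA)\qquad\text{and}\qquad \Q[\Delta_\beta]/Cir(\Delta_\beta)$$
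are isomorphic.
\end{thm}

The proof takes place on $Y$. This variety is covered by charts $(\C^\times)^{m-d}\times\C^{2d}$, and a torus $\T\supseteq G$ acts diagonally on each of them. We order the charts so that each one adds a coordinate subspace to the union of its predecessors. One induction with the excision sequence then gives generators and relations for every twisted sector, always in the same variables $x_1,\dots,x_m$. The isomorphism sends $y^{(c,\sigma)}$ to the monomial $x^{\lfloor q\rfloor}$ on the appropriate sector. Its multiplicativity comes down to the identity $\lfloor-q\rfloor=-\lceil q\rceil$.

The earlier approaches are as follows. In \cite{JT1} each sector is identified with the hypertoric stack of a quotient arrangement. Its Chow ring is taken from \cite{HS} by way of the coarse moduli space and is transported back to $\Q[\Delta_\beta]$, and the product is then checked in cases. Goldin and Harada \cite{GH} compute the Chen-Ruan cohomology when $N$ is free and $\beta$ is onto. They work before taking the quotient, as we do, but they rely on the hyperk\"ahler Kirwan surjectivity of \cite{K,HS}. Edidin \cite{E} uses strong regular embeddings to prove, for $G$ a torus, that $\MA$ has the same integral orbifold Chow ring as its Lawrence toric stack. One then needs the toric formula of \cite{JT2} or \cite{CE}. Our argument needs no quotient arrangements, coarse moduli spaces or toric stacks. The ordinary Chow ring, and with it Kirwan surjectivity for Chow groups, is obtained along the way.

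The individual ideas have precedents. The charts appear in \cite[Section 4]{JT1}. Ordering the vertices of a polyhedron by a linear function is a standard device for toric varieties, see \cite[Section 2]{HS}, and the proof of Lemma \ref{order} is a pivot step of the simplex method. The use of an Euler class which is not a zero divisor is due to Atiyah and Bott \cite{AB}. Harada and Holm \cite{HH} apply it to hypertoric manifolds through Morse theory. For regular values of the complex moment map, Payne \cite{P} computes equivariant Chow rings of hypertoric varieties by another method. Lemma \ref{box} is a version of the correspondence between box elements and group elements in \cite{BCS}. Proposition \ref{sectorproduct} is the usual product computation for abelian quotients \cite{BCS,CH,JKK}, in the form given in \cite{GHK,GH}. Our contribution is the direct computation in Lemma \ref{order} and Proposition \ref{module}, and the short derivation of Theorem \ref{main} that it allows.

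Section \ref{stacks} recalls the construction of $\MA$ and describes its charts. Section \ref{substacks} orders the charts and lists the sectors. Theorem \ref{main} is proved in Section \ref{chow}, and Section \ref{app} treats integer coefficients.

\subsection*{Conventions}
The ground field is $\C$, and Chow groups have rational coefficients until Section \ref{app}. We write $N^*=Hom(N,\Z)$, and $\overline{c}$ for the image of $c\in N$ in $N\otimes\Q$. Floors and ceilings of vectors are taken coordinatewise. The Chow ring of a smooth quotient stack $[Z/G]$ is the equivariant Chow ring $A^*_G(Z)$ of \cite{EG}. We use only its formal properties \cite{EG,F}: homotopy invariance, excision, the projection and Whitney formulas, and the fact that the zero scheme of a transversal section of a vector bundle represents the top Chern class.

\section{The Hypertoric DM Stacks}\label{stacks}

This section recalls the definition from \cite{JT1}, in notation that treats the $2m$ coordinates alike.

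\subsection*{The Gale dual}
Choose a resolution $0\to\Z^r\stackrel{Q}{\to}\Z^{d+r}\to N\to0$ and a lift $B:\Z^m\to\Z^{d+r}$ of $\beta$. By definition \cite{BCS}, $DG(\beta)$ is the cokernel of the transpose of $[B\ Q]:\Z^{m+r}\to\Z^{d+r}$. Since $[B\ Q]$ has finite cokernel, $G=Hom(DG(\beta),\C^\times)$ sits in an exact sequence
\begin{equation}\label{group}
1\longrightarrow G\longrightarrow \T:=(\C^\times)^{m+r}\xrightarrow{[B\ Q]}(\C^\times)^{d+r}\longrightarrow1.
\end{equation}
Let $a_1,\dots,a_m\in DG(\beta)$ be the restrictions to $G$ of the first $m$ coordinate characters of $\T$. The transpose of $Q$ has kernel $N^*$ and finite cokernel. Hence the $a_i$ span $DG(\beta)\otimes\Q$, and the relations among them are spanned by $\sum_ie(b_i)a_i=0$, $e\in N^*$. In other words, $x_i\mapsto a_i$ gives
\begin{equation}\label{sym}
\Q[x_1,\dots,x_m]/J\cong\Sym(DG(\beta)\otimes\Q),\qquad J:=\Big(\sum_ie(b_i)x_i:e\in N^*\Big).
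\end{equation}

We use the same letters for $a_i$, $\theta$ and their images in the $(m-d)$-dimensional space $W=DG(\beta)\otimes\R$. For $\tau\subseteq\{1,\dots,m\}$, the family $(a_i)_{i\notin\tau}$ is a basis of $W$ exactly when $e\mapsto(e(b_i))_{i\in\tau}$ is an isomorphism $N^*\otimes\R\to\R^\tau$. This says that $\tau$ is a cone with $d$ elements, which we call a {\em top cone}. Every cone lies in a top cone. Genericity of $\theta$ means that it lies in no proper subspace of $W$ spanned by some of the $a_i$.

\subsection*{The stack and its charts}
Let $E=\{\pm1,\dots,\pm m\}$, and put $\pm\sigma=\sigma\cup(-\sigma)$ for $\sigma\subseteq\{1,\dots,m\}$. Denote the coordinates of $\C^{2m}$ by $u_j$, $j\in E$; in \cite{JT1}, $u_i$ and $u_{-i}$ are called $z_i$ and $w_i$. For $1\leq i\leq m$, let $\chi_i$ be the $i$-th coordinate character of $\T$, and put $\chi_{-i}=\chi_i^{-1}$, $a_{-i}=-a_i$ and $x_{-i}=-x_i$. The torus $\T$ acts on $\C^{2m}$, scaling the $j$-th coordinate by $\chi_j$. So $u_j$ is an invariant section of the equivariant line bundle $L_j$ given by $\chi_j$. We identify $x_j$ with $c_1(L_j)$.

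For a top cone $\tau$, all coefficients of $\theta$ in the basis $(a_i)_{i\notin\tau}$ are nonzero. Absorbing their signs, we write
\begin{equation}\label{vertex}
\theta=\sum_{j\in C_\tau}t^\tau_ja_j,\qquad t^\tau_j>0,
\end{equation}
where $C_\tau\subseteq E$ consists of one of $i,-i$ for each $i\notin\tau$. Define
$$U_\tau=\Big\{u\in\C^{2m}:\ \sum_{i=1}^mu_iu_{-i}\,a_i=0\text{ in }W\otimes_\R\C,\quad u_j\neq0\text{ for all }j\in C_\tau\Big\}.$$
The monomials $\prod_{j\in C_\tau}u_j$ are the generators of the irrelevant ideal in \cite{JT1}, so the definition given there reads
$$Y=\bigcup_\tau U_\tau,\qquad \MA=[Y/G].$$
For any subset $\sigma\subseteq\{1,\dots,m\}$, let $Y_\sigma\subseteq Y$ be defined by $u_j=0$, $j\in\pm\sigma$.

\begin{lem}\label{chart}
If $\sigma\not\subseteq\tau$, then $Y_\sigma\cap U_\tau$ is empty. If $\sigma\subseteq\tau$, then coordinate projection is a $\T$-equivariant isomorphism
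$$Y_\sigma\cap U_\tau\cong(\C^\times)^{C_\tau}\times\C^{\pm(\tau\setminus\sigma)}.$$
\end{lem}

\begin{pf}
If $i\in\sigma\setminus\tau$, one of $u_i,u_{-i}$ is invertible on $U_\tau$. This gives the first claim. In the basis $(a_i)_{i\notin\tau}$, the equations of $U_\tau$ express each $u_ju_{-j}$, $j\in C_\tau$, as a linear combination of the $u_iu_{-i}$, $i\in\tau$. Since $u_j$ is invertible, they determine $u_{-j}$ and impose no other condition.
\end{pf}

In particular each $Y_\sigma$ is smooth. The proof also shows that the $m-d$ invariant equations of $Y$ have independent differentials. As the adjoint representation of $G$ is trivial, in the $G$-equivariant Grothendieck group of $Y$ we have
\begin{equation}\label{tangent}
[T\MA]=\sum_{j\in E}[L_j]-2(m-d)[\mathcal{O}].
\end{equation}

\section{Substacks of Hypertoric DM Stacks}\label{substacks}

\subsection*{Open substacks}
We build $\MA$ by adding the open substacks $[U_\tau/G]$ one at a time.

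\begin{lem}\label{order}
There are a total order on the top cones, and subsets $D_\tau\subseteq\pm\tau$, with the following property. A point $u\in\bigcup_{\tau'\leq\tau}U_{\tau'}$ lies in $\bigcup_{\tau'<\tau}U_{\tau'}$ if and only if $u_j\neq0$ for some $j\in D_\tau$.
\end{lem}

\begin{pf}
Call $t\in\R^E$ a {\em solution} if $\sum_jt_ja_j=\theta$. By (\ref{vertex}), each top cone gives a nonnegative solution $t^\tau$ with support $C_\tau$. By genericity, the $a_j$ with $j$ in the support of a solution span $W$. So every nonnegative solution with at most $m-d$ nonzero entries is one of the $t^\tau$.

Choose a linear function $\omega(t)=\sum_j\omega_jt_j$, with all $\omega_j>0$, that takes distinct values at the points $t^\tau$. Order the top cones by these values. Given $\tau$, let $\ell$ be the linear form on $W$ with $\ell(a_j)=\omega_j$ for $j\in C_\tau$, and put
$$D_\tau=\{j\in E:\omega_j<\ell(a_j)\}.$$
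For $j\in C_\tau$ we have $\ell(a_j)=\omega_j$ and $\ell(a_{-j})<0$. So neither $j$ nor $-j$ is in $D_\tau$, and $D_\tau\subseteq\pm\tau$. Since $\omega(t^\tau)=\ell(\theta)$, every solution $t$ satisfies
\begin{equation}\label{cost}
\omega(t)-\omega(t^\tau)=\sum_{j\in E}(\omega_j-\ell(a_j))\,t_j.
\end{equation}

Suppose $u\in U_{\tau'}$ with $\tau'<\tau$. For $t=t^{\tau'}$ the sum (\ref{cost}) has a negative term. Hence there is $j\in C_{\tau'}\cap D_\tau$, and $u_j\neq0$.

For the converse we may assume $u\in U_\tau$. Let $u_j\neq0$ with $j\in D_\tau$. For $s\geq0$ let $t(s)$ be the unique solution supported in $C_\tau\cup\{j\}$ whose $j$-th entry is $s$. Then $t(0)=t^\tau$, and by (\ref{cost}) the function $\omega(t(s))$ is affine with negative slope. Since $\omega\geq0$ on nonnegative vectors, there is a first $s>0$ at which an entry of $t(s)$ indexed by $C_\tau$ vanishes. For this $s$ we have $t(s)=t^{\tau'}$, with $\tau'<\tau$ and $C_{\tau'}\subseteq C_\tau\cup\{j\}$. Thus $u\in U_{\tau'}$.
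\end{pf}

\subsection*{Inertia stacks}
For $g\in G$ put $\sigma(g)=\{1\leq i\leq m:\chi_i(g)\neq1\}$. The fixed locus $Y^g$ is $Y_{\sigma(g)}$. If it meets $U_\tau$, then $g$ lies in the common kernel of the $a_i$, $i\notin\tau$, which is finite. So the inertia stack is
$$I(\MA)=\coprod_{g\in G_{tor}}[Y_{\sigma(g)}/G],$$
where $G_{tor}$ is the torsion subgroup of $G$. All but finitely many terms are empty, and it is convenient to keep the empty ones.

To relate $G_{tor}$ to $N$, consider the group
$$\Lambda=\Big\{(c,q)\in N\times\Q^m:\overline{c}=\sum_iq_i\overline{b}_i\Big\}.$$

\begin{lem}\label{box}
There is a surjective homomorphism $\gamma:\Lambda\to G_{tor}$ with kernel $\{(\beta(n),n):n\in\Z^m\}$, such that $\chi_i(\gamma(c,q))=\exp(2\pi\sqrt{-1}\,q_i)$ for $1\leq i\leq m$.
\end{lem}

\begin{pf}
Let $\widetilde\Lambda=\{(q,s)\in\Q^m\times\Q^r:Bq+Qs\in\Z^{d+r}\}$. By (\ref{group}), the exponential map identifies $\widetilde\Lambda/\Z^{m+r}$ with $G_{tor}$. Map $\widetilde\Lambda$ to $\Lambda$ by $(q,s)\mapsto(c,q)$, where $c$ is the class of $Bq+Qs$ in $N$. This map is onto, because $Q(\Q^r)$ is the kernel of $\Q^{d+r}\to N\otimes\Q$. Its kernel is $0\times\Z^r$, because $Q$ is injective. It sends $(n,0)$ to $(\beta(n),n)$ for $n\in\Z^m$, and the lemma follows.
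\end{pf}

Consequently $(c,q)\mapsto(\gamma(c,q),\lfloor q\rfloor)$ is a bijection $\Lambda\to G_{tor}\times\Z^m$. Moreover $\sigma(\gamma(c,q))=\{i:q_i\notin\Z\}$, so
\begin{equation}\label{support}
\supp q=\sigma(\gamma(c,q))\cup\supp\lfloor q\rfloor.
\end{equation}

\section{Orbifold Chow ring of $\MA$}\label{chow}

As a vector space, $A^*_{orb}(\MA)$ is $\bigoplus_{g\in G_{tor}}A^*_G(Y^g)$. We first compute the summands as modules over $\Q[x]=\Q[x_1,\dots,x_m]$, and then multiply their generators.

\subsection{The module structure}
For $\sigma\subseteq\{1,\dots,m\}$, let $I_\sigma\subseteq\Q[x]$ be the ideal spanned by the monomials $x^n$ for which $\sigma\cup\supp n$ is not a cone.

\begin{prop}\label{module}
For every $\sigma$, the map $\Q[x]\to A^*_G(Y_\sigma)$, $x_i\mapsto c_1(L_i)$, is surjective with kernel $I_\sigma+J$.
\end{prop}

\begin{pf}
Let $X$ be a smooth $\T$-variety, and let $\T$ act on $(\C^\times)^k$ through characters $\psi_1,\dots,\psi_k$. Excising the zero sections of $k$ line bundles in turn gives
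\begin{equation}\label{torsor}
A^*_\T(X\times(\C^\times)^k)=A^*_\T(X)/(c_1(\psi_1),\dots,c_1(\psi_k)).
\end{equation}
Put $S=A^*_\T(pt)=\Q[x_1,\dots,x_{m+r}]$. Since $[X/G]=[(X\times\T/G)/\T]$, it follows from (\ref{group}), (\ref{sym}) and (\ref{torsor}) that
$$A^*_G(X)=A^*_\T(X)\otimes_S\Sym(DG(\beta)\otimes\Q)=A^*_\T(X)\otimes_S\Q[x]/J.$$
So it is enough to show that $A^*_\T(Y_\sigma)=S/I_\sigma S$.

Let $\tau_1<\dots<\tau_p$ be the top cones containing $\sigma$, and put
$$V_k=Y_\sigma\cap(U_{\tau_1}\cup\dots\cup U_{\tau_k}),\qquad \mathfrak{p}_k=(x_i:1\leq i\leq m,\ i\notin\tau_k)\subseteq S.$$
The other charts miss $Y_\sigma$, so $V_p=Y_\sigma$. Comparing monomials shows that $\mathfrak{p}_1\cap\dots\cap\mathfrak{p}_p=I_\sigma S$. We prove by induction on $k$ that $S\to A^*_\T(V_k)$ is surjective with kernel $\mathfrak{p}_1\cap\dots\cap\mathfrak{p}_k$. The case $V_0=\emptyset$ is trivial.

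Let $U=Y_\sigma\cap U_{\tau_k}$, $Z=V_k\setminus V_{k-1}$ and $D=D_{\tau_k}\setminus\pm\sigma$. By Lemma \ref{order}, $Z$ is the zero locus in $V_k$ of the section $(u_j)_{j\in D}$ of $\bigoplus_{j\in D}L_j$. It lies in $U$, where these $u_j$ are among the affine coordinates of Lemma \ref{chart}. So the section is transversal, and $Z$ has class $\delta=\prod_{j\in D}x_j$ in $A^*_\T(V_k)$. Both $U$ and $Z$ are products of $(\C^\times)^{C_{\tau_k}}$ with a representation of $\T$, so $A^*_\T(U)=A^*_\T(Z)=S/\mathfrak{p}_k$ by (\ref{torsor}). The excision sequence is therefore the exact sequence of $S$-modules
$$S/\mathfrak{p}_k\xrightarrow{\ \cdot\,\delta\ }A^*_\T(V_k)\longrightarrow A^*_\T(V_{k-1})\longrightarrow0.$$

This sequence and the induction hypothesis show that $S\to A^*_\T(V_k)$ is onto. Restricting to $V_{k-1}$ and to $U$ shows that its kernel lies in $\mathfrak{p}_1\cap\dots\cap\mathfrak{p}_k$. Conversely, let $f$ be in this intersection. It vanishes on $V_{k-1}$, so $f=f'\delta$ in $A^*_\T(V_k)$ for some $f'\in S$. Restricting to $U$ gives $f'\delta\in\mathfrak{p}_k$. The ideal $\mathfrak{p}_k$ is prime, and $\delta\notin\mathfrak{p}_k$ because $D\subseteq\pm\tau_k$. Hence $f'\in\mathfrak{p}_k$, and the sequence gives $f=f'\delta=0$ in $A^*_\T(V_k)$.
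\end{pf}

\subsection{The orbifold product}
For $g\in G_{tor}$ and $j\in E$, write $\chi_j(g)=\exp(2\pi\sqrt{-1}\,\alpha_j(g))$ with $0\leq\alpha_j(g)<1$. Let $\one_g\in A^*_G(Y^g)$ be the fundamental class, which is zero if $Y^g$ is empty. Its degree in the orbifold Chow ring is the age of $g$. By (\ref{tangent}),
\begin{equation}\label{age}
\deg\one_g=\sum_{j\in E}\alpha_j(g)=|\sigma(g)|.
\end{equation}

We recall the definition of the product \cite{CR,AGV}. Let $g,h\in G_{tor}$ generate the finite group $H$. Let $\varphi:\Gamma\to\mathbb{P}^1$ be the $H$-cover with monodromies $g,h,(gh)^{-1}$ at $0,1,\infty$ and no other branching. The obstruction bundle on $Y^{g,h}=Y^g\cap Y^h$ is
$$Ob=\big(T\MA|_{Y^{g,h}}\otimes H^1(\Gamma,\mathcal{O}_\Gamma)\big)^H.$$
With $\iota:Y^{g,h}\to Y^{gh}$ the inclusion, the product of $\xi\in A^*_G(Y^g)$ and $\eta\in A^*_G(Y^h)$ is
$$\xi\cup_{orb}\eta=\iota_*\big(\xi|_{Y^{g,h}}\cdot\eta|_{Y^{g,h}}\cdot c_{top}(Ob)\big)\in A^*_G(Y^{gh}).$$
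It is $\Q[x]$-bilinear by the projection formula.

\begin{prop}\label{sectorproduct}
For all $g,h\in G_{tor}$,
$$\one_g\cup_{orb}\one_h=\prod_{j\in E}x_j^{\lfloor\alpha_j(g)+\alpha_j(h)\rfloor}\cdot\one_{gh}.$$
\end{prop}

\begin{pf}
Put $s_j=\alpha_j(g)+\alpha_j(h)\in[0,2)$. The indices with $s_j=1$ form the set $\pm(\sigma(g)\setminus\sigma(gh))$. The corresponding coordinates cut out $Y^{g,h}$ in $Y^{gh}$, transversally by Lemma \ref{chart}. Hence $\iota_*1=\prod_{s_j=1}x_j\cdot\one_{gh}$, and this holds also when $Y^{g,h}$ is empty. It remains to show that $c_{top}(Ob)=\prod_{s_j>1}x_j$.

The functor $(-\otimes H^1(\Gamma,\mathcal{O}_\Gamma))^H$ is exact, so we may apply it to (\ref{tangent}). It kills $\mathcal{O}$, since $H^1(\mathbb{P}^1,\mathcal{O})=0$. It sends $L_j$ to the sum of $h^1(\mathbb{P}^1,F_j)$ copies of $L_j$, where $F_j\subseteq\varphi_*\mathcal{O}_\Gamma$ is the line bundle of functions satisfying $f(kp)=\chi_j(k)f(p)$ for $k\in H$.

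Over a marked point whose monodromy $k$ has order $n$ there are $|H|/n$ points of $\Gamma$. At each of them $k$ is a rotation by $2\pi/n$ in a local coordinate, so a local generator of $F_j$ vanishes there to order $n\alpha_j(k)$. The map $\varphi^*F_j\to\mathcal{O}_\Gamma$ has no other zeros. Therefore
$$\deg F_j=-\alpha_j(g)-\alpha_j(h)-\alpha_j((gh)^{-1})=-\lceil s_j\rceil.$$
So $h^1(\mathbb{P}^1,F_j)$ is $1$ if $s_j>1$ and $0$ otherwise, and $[Ob]=\sum_{s_j>1}[L_j]$.
\end{pf}

\subsection{Proof of Theorem \ref{main}}
Define a linear map
$$\Phi:\Q[\Delta_\beta]\longrightarrow A^*_{orb}(\MA),\qquad y^{(c,\sigma)}\longmapsto x^{\lfloor q\rfloor}\,\one_{\gamma(c,q)},$$
where $q$ is the coordinate vector of $(c,\sigma)$. It preserves the unit. It preserves degrees by (\ref{age}), since $\sum_i\lfloor q_i\rfloor+\#\{i:q_i\notin\Z\}=\sum_i\lceil q_i\rceil$.

By Lemma \ref{box} and (\ref{support}), the map $(c,\sigma)\mapsto(\gamma(c,q),\lfloor q\rfloor)$ is a bijection from $N^{\Delta_\beta}$ to the set of $(g,n)\in G_{tor}\times\Z^m_{\geq0}$ for which $\sigma(g)\cup\supp n$ is a cone. It identifies the vector spaces
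$$\Q[\Delta_\beta]\cong\bigoplus_{g\in G_{tor}}\Q[x]/I_{\sigma(g)}.$$
When one factor in (\ref{product}) is $y^{b_i}$ we have $\epsilon=0$, so multiplication by $y^{b_i}$ becomes multiplication by $x_i$. Thus $Cir(\Delta_\beta)$ corresponds to $J$ times the right side. By Proposition \ref{module}, $\Phi$ is surjective with kernel $Cir(\Delta_\beta)$.

Now take pairs $(c,\sigma)$, $(c',\sigma')$ with coordinate vectors $q,q'$, and put $g=\gamma(c,q)$, $h=\gamma(c',q')$. The numbers $\alpha_{\pm i}(g)$ and $\alpha_{\pm i}(h)$ are the fractional parts of $\pm q_i$ and $\pm q_i'$. So in Proposition \ref{sectorproduct} the exponents of $x_i$ and of $x_{-i}=-x_i$ are
$$\lfloor q_i+q_i'\rfloor-\lfloor q_i\rfloor-\lfloor q_i'\rfloor\qquad\text{and}\qquad\lfloor-q_i-q_i'\rfloor-\lfloor-q_i\rfloor-\lfloor-q_i'\rfloor=\epsilon_i.$$
Hence
$$\Phi(y^{(c,\sigma)})\cup_{orb}\Phi(y^{(c',\sigma')})=(-1)^{|\epsilon|}\,x^{\lfloor q+q'\rfloor+\epsilon}\,\one_{gh}.$$
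If $\sigma\cup\sigma'$ is a cone, this is the image of (\ref{product}) under $\Phi$, because $\gamma(c+c'+\beta(\epsilon),q+q'+\epsilon)=gh$. If it is not a cone, then $x^{\lfloor q+q'\rfloor}\in I_{\sigma(gh)}$, because (\ref{support}) gives $\sigma(gh)\cup\supp\lfloor q+q'\rfloor=\sigma\cup\sigma'$. The right side is then zero, as is (\ref{product}). So $\Phi$ is a ring homomorphism, and the theorem follows.~$\square$

\section{Applications}\label{app}

The proofs of Propositions \ref{module} and \ref{sectorproduct} use rational coefficients only through (\ref{sym}). Running them with $S=\Z[x_1,\dots,x_{m+r}]$, and with $\Sym(DG(\beta))$ in place of $\Q[x]/J$, gives the integral ring. For $G$ a torus, compare \cite{E}.

\begin{cor}
For every stacky hyperplane arrangement $\mathcal{A}$,
$$A^*_{orb}(\MA;\Z)=\bigoplus_{g\in G_{tor}}\frac{\Sym(DG(\beta))}{\big(\prod_{i\in F}a_i:\ \sigma(g)\cup F\text{ is not a cone}\big)}\cdot\one_g.$$
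The product is that of Proposition \ref{sectorproduct}, with $a_j$ in place of $x_j$.~$\square$
\end{cor}

If $N$ is free we may take $r=0$. Then (\ref{sym}) holds over $\Z$, and so does Theorem \ref{main}.

\begin{example}
Let $N=\Z^2$, $b_1=(1,0)$, $b_2=(0,1)$, $b_3=(-2,-2)$. Then $DG(\beta)=\Z t$ and $(a_1,a_2,a_3)=(2t,2t,t)$. For $\theta=t$ the stack $\MA$ is $T^*\mathbb{P}(2,2,1)$. Its only twisted sector belongs to $g=-1\in G=\C^\times$, for which $\sigma(g)=\{3\}$. With $v=\one_g$ we have $v^2=a_3a_{-3}=-t^2$, and
$$A^*_{orb}(\MA;\Z)\cong\Z[t,v]/(4t^3,\ 4t^2v,\ v^2+t^2).$$
\end{example}

\end{document}
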